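# A short proof of Kühn's integral test for upper functions of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn proved that seven conditions on the small-time growth of a Lévy process are equivalent. We give a short proof of the full theorem from textbook facts. It uses no Etemadi-type inequality, no Markov property argument, no discretisation of time, no Borel–Cantelli lemma and no zero–one law. In a separate complement we shorten her lower growth test for Lévy-type processes and remove its side conditions.

## 1. The theorem

Let $X$ be a càdlàg Lévy process in $\mathbb R^d$ with $X_0=0$, triplet $(b,0,\nu)$ and exponent $\psi$. Thus
$$
\mathbb E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)},\qquad \operatorname{Re}\psi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy).
$$
For $t,r>0$ put
$$
X_t^*=\sup_{s\le t}|X_s|,\qquad G(r)=\nu\{|y|\ge r\},\qquad H(r)=\sup_{|\xi|\le 1/r}|\psi(\xi)|.
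$$
The functions $G$ and $H$ are finite and non-increasing. For a non-decreasing $f:(0,1]\to(0,\infty)$, write
$$
f^{-1}(r)=\operatorname{Leb}\{t\in(0,1]:f(t)\le r\}.
$$
Condition (A2) below, read with any of the usual generalised inverses, implies (A2) with this one.

**Theorem 1** (Kühn [6, Theorem 2.1]). *Assume the sector condition $|\operatorname{Im}\psi|\le C\operatorname{Re}\psi$. Let $f:(0,1]\to(0,\infty)$ be non-decreasing, and assume one of the following:*
$$
\limsup_{r\to0}\frac{\int_{|y|\le r}|y|^2\,\nu(dy)}{r^2\,\nu\{|y|>r\}}<\infty;\tag{A1}
$$
$$
\int_{\{t:\,f(t)>r\}}\frac{dt}{f(t)^2}\le M\,\frac{f^{-1}(r)}{r^2}\quad\text{for some }M\text{ and all }r\in(0,1).\tag{A2}
$$
*Then the following are equivalent.*

- **(L1)** $\int_0^1G(cf(t))\,dt<\infty$ for some $c>0$.
- **(L2)** $\int_0^1H(\varepsilon f(t))\,dt<\infty$ for some (all) $\varepsilon>0$.
- **(L3)** $\int_0^1\mathbb P(X_t^*\ge\varepsilon f(t))\,\frac{dt}t<\infty$ for some (all) $\varepsilon>0$.
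- **(L4)** $\int_0^1\mathbb P(|X_t|\ge\varepsilon f(t))\,\frac{dt}t<\infty$ for some (all) $\varepsilon>0$.
- **(L5)** $\limsup_{t\to0}X_t^*/f(t)=0$ almost surely.
- **(L6)** $\limsup_{t\to0}|X_t|/f(t)=0$ almost surely.
- **(L7)** $\limsup_{t\to0}|X_t|/f(t)<\infty$ almost surely.

*In (L5)–(L7), "almost surely" may be replaced by "with positive probability". In particular, $\limsup_{t\to0}|X_t|/f(t)$ is either a.s. zero or a.s. infinite.*

In [6], (L3) and (L4) are stated for all $\varepsilon$. The "some $\varepsilon$" versions need no extra work here.

## 2. Previous work and what is new

The equivalence of (L4) and (L6) goes back to Khintchine [4]. The test (L1) is classical for stable processes and subordinators; see [3] and [1, Section III.4]. Wee and Kim [11], Bertoin, Doney and Maller [2], and Savov [9] extended it to further one-dimensional processes.

The only proof of the full theorem that I know is Kühn's. After the analytic implication (L1)⇒(L2), it proceeds as follows.

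- (L2)⇒(L3) quotes Schilling's maximal inequality [10]. Subadditivity of $\sqrt{|\psi|}$ is used to change $\varepsilon$.
- (L4)⇒(L3) quotes Etemadi's inequality.
- (L3)⇒(L5) is a separate theorem [6, Theorem 5.1]. It combines a doubling estimate from the Markov property, averaging over dyadic blocks, and the first Borel–Cantelli lemma.
- (L7)⇒(L1) uses Blumenthal's zero–one law, a discretisation, and the second Borel–Cantelli lemma.

Knopova and Schilling [5, Propositions 9 and 12] have shortcuts for two parts in dimension one. They pass from a condition like (L2) to (L5) by dyadic Borel–Cantelli. They also bound $\mathbb P(|X_t|\ge r)$ below in terms of $\nu$ through Etemadi's inequality, and then distinguish cases.

Etemadi's inequality has $\sup_{s\le t}\mathbb P(|X_s|\ge r)$ on its right-hand side, whereas both papers use it with $\mathbb P(|X_t|\ge r)$ alone. A bound of that kind is a further theorem, due to Montgomery-Smith [7].

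**The new proof** never derives (L3) from (L4), or (L5) from (L3), directly. Three observations replace those steps.

1. Comparing "no extra jump" with "one extra jump" bounds $\mathbb P(|X_t|\ge r)$ below, without looking at the path.
2. Monotonicity then takes (L4) straight back to (L1). Closing this cycle also settles every passage from "some $\varepsilon$" to "all $\varepsilon$".
3. The expectation of a single random integral gives (L3)–(L7) together.

The remaining ideas are known, and are proved in full below. The upper bound in the Lemma is due to Pruitt [8] and Schilling [10]; we prove it by the averaging device from Lévy's truncation inequality. Step 1 is essentially the computation in [6, Lemma 6.1]. Step 4 is the classical large-jump argument (compare [1, 2]), in a form that needs only one jump.

We use three facts from probability: the Lévy–Khintchine formula, optional stopping for bounded martingales, and the fact that the jumps $(t,\Delta X_t)$ form a Poisson point process with intensity $dt\otimes\nu$. Filtrations are taken right-continuous.

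## 3. Proof of Theorem 1

**Lemma.** *There is a constant $C_d$, depending only on $d$, such that for all $t,r>0$,*
$$
e^{-1}\min\{1,tG(2r)\}\;\le\;\mathbb P(|X_t|\ge r)\;\le\;\mathbb P(X_t^*\ge r)\;\le\;C_d\,tH(r).
$$

*Proof of the lower bound.* Let $\lambda=\min\{1,tG(2r)\}$, which we may assume positive. Let $\mu$ be the restriction of $\nu$ to $\{|y|\ge2r\}$, normalised to mass one. Since $\lambda\mu\le t\nu$, the Lévy–Khintchine formula gives
$$
X_t\overset{d}{=}Y+J_1+\dots+J_N .
$$
Here all variables are independent, $Y$ is infinitely divisible with Lévy measure $t\nu-\lambda\mu$, the $J_i$ have law $\mu$, and $N$ is Poisson with mean $\lambda$.

As $|J_1|\ge2r$, at least one of $Y$ and $Y+J_1$ has norm at least $r$. Keeping only the cases $N=0$ and $N=1$, and using $\lambda\le1$, we get
$$
\mathbb P(|X_t|\ge r)\ge e^{-\lambda}\,\mathbb P(|Y|\ge r)+\lambda e^{-\lambda}\,\mathbb P(|Y+J_1|\ge r)\ge\lambda/e .
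$$

*Proof of the upper bound.* We will have $C_d\ge1$, so assume $tH(r)\le1$. Stop the martingale $e^{i\xi\cdot X_s+s\psi(\xi)}$ at $T=t\wedge\inf\{s:|X_s|>r/2\}$. For $|\xi|\le1/r$ this gives
$$
\mathbb E[1-\cos\xi\cdot X_T]=\operatorname{Re}\mathbb E\big[e^{i\xi\cdot X_T}(e^{T\psi(\xi)}-1)\big]\le e^{tH(r)}-1\le2tH(r).
$$
Let $\varphi(x)$ be the average of $1-\cos u\cdot x$ over the ball $|u|\le1$. Averaging the display over $|\xi|\le1/r$ yields $\mathbb E\varphi(X_T/r)\le2tH(r)$.

The function $\varphi$ is continuous, positive off $0$, and tends to $1$ at infinity by the Riemann–Lebesgue lemma. Hence $a=\inf_{|x|\ge1/2}\varphi(x)$ lies in $(0,1]$. On $\{X_t^*\ge r\}$, right-continuity gives $|X_T|\ge r/2$. Therefore $\mathbb P(X_t^*\ge r)\le(2/a)\,tH(r)$. ∎

### Step 1. (L1) implies (L2) for every $\varepsilon$.

Let $c$ be as in (L1), and put $h(r)=\int\min\{1,|y|^2/r^2\}\,\nu(dy)$. The sector condition and $1-\cos u\le2\min\{1,u^2\}$ give
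$$
H(\varepsilon r)\le2(1+C)\max\{1,c^2/\varepsilon^2\}\,h(cr).
$$
So it suffices to show that $\int_0^1h(cf(t))\,dt<\infty$.

Under (A1), there are $K,r_0>0$ with $h\le KG$ on $(0,r_0]$. Since $h$ is non-increasing, $h\le KG+h(r_0)$ everywhere, and the claim follows.

Under (A2), we have $\int_0^1\min\{1,r^2/f(t)^2\}\,dt\le(1+M)f^{-1}(r)$ for $r<1$. For $r\ge1$ the integral is at most $1$. Take $r=|y|/c$ and integrate against $\nu$. By Tonelli's theorem,
$$
\begin{aligned}
\int_0^1h(cf(t))\,dt&\le G(c)+(1+M)\int f^{-1}(|y|/c)\,\nu(dy)\\
&=G(c)+(1+M)\int_0^1G(cf(t))\,dt<\infty .
\end{aligned}
$$

### Step 2. (L2) for a given $\varepsilon$ implies (L3) and (L4) for that $\varepsilon$, and $\limsup_{t\to0}X_t^*/f(t)\le\varepsilon$ a.s.

By the upper bound of the Lemma,
$$
\mathbb E\int_0^1\mathbf 1\{X^*_{2t}\ge\varepsilon f(t)\}\,\frac{dt}t\le2C_d\int_0^1H(\varepsilon f(t))\,dt<\infty .
$$
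Since $|X_t|\le X_t^*\le X_{2t}^*$, this gives (L3) and (L4). It also shows that the random integral converges a.s.

If $X_s^*\ge\varepsilon f(s)$, then for every $t\in[s/2,s]$,
$$
X_{2t}^*\ge X_s^*\ge\varepsilon f(s)\ge\varepsilon f(t).
$$
The interval $[s/2,s]$ then contributes $\log2$ to the random integral. When the integral converges, this cannot happen for arbitrarily small $s$.

### Step 3. (L4) for one $\varepsilon$ implies (L1).

By the lower bound of the Lemma, the function
$$
g(t)=\min\{1/t,\;G(2\varepsilon f(t))\}
$$
is integrable on $(0,1]$. It is non-increasing, so $tg(t)\le\int_0^tg(s)\,ds<1$ for small $t$. For these $t$ the minimum must equal $G(2\varepsilon f(t))$. Thus $G(2\varepsilon f(t))$ is integrable near $0$. It is bounded on each $[\delta,1]$, so (L1) holds with $c=2\varepsilon$.

### Step 4. If (L1) fails, then $\limsup_{t\to0}|X_t|/f(t)=\infty$ a.s.

Consider a path on which the limsup is finite. Càdlàg paths are bounded on $[0,1]$, so there is an integer $n\ge1$ with $|X_t|\le nf(t)$ on all of $(0,1]$. As $f$ is non-decreasing, $|\Delta X_t|\le2nf(t)$ there. But the jumps form a Poisson point process, so for each $n$,
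$$
\mathbb P\big(|\Delta X_t|<3nf(t)\text{ for all }t\in(0,1]\big)=\exp\Big(-\int_0^1G(3nf(t))\,dt\Big)=0 .
$$
Hence such paths lie in a countable union of null sets.

### Conclusion

If (L1) holds, Steps 1 and 2 give (L2)–(L4) for every $\varepsilon$. Taking $\varepsilon=1/k$, $k\in\mathbb N$, in Step 2 gives (L5), and hence (L6) and (L7).

If (L1) fails, Step 3 shows that the integral in (L4) diverges for every $\varepsilon$. So does the larger integral in (L3), and by Step 2 so does the one in (L2). By Step 4, the events in (L5)–(L7) have probability zero.

This proves every assertion of Theorem 1. ∎

## 4. Complement: the lower test for Lévy-type processes

This section is independent of the proof above. Let
$$
Au(z)=b(z)\cdot\nabla u(z)+\tfrac12\operatorname{tr}\big(Q(z)\nabla^2u(z)\big)+\int\big(u(z+y)-u(z)-y\cdot\nabla u(z)\mathbf 1_{|y|<1}\big)\,\nu(z,dy),
$$
where $(b(z),Q(z),\nu(z,\cdot))$ is a Lévy triplet for each $z$. Let $X$ be a càdlàg process with $X_0=x$ such that $u(X_t)-\int_0^tAu(X_s)\,ds$ is a martingale for every $u\in C_c^\infty(\mathbb R^d)$.

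**Theorem 2.** *Let $f:(0,1]\to(0,\infty)$ be non-decreasing, let $c>0$, and put*
$$
\Gamma(t)=\inf_{|z-x|\le cf(t)}\nu\big(z,\{|y|\ge cf(t)\}\big).
$$
*If $\int_0^1\Gamma(t)\,dt=\infty$, then $\limsup_{t\to0}|X_t-x|/f(t)\ge c/2$ almost surely.*

Kühn [6, Theorem 2.10(i)] obtains the bound $c/5$ for strong Markov solutions with $Q=0$, under one of two extra conditions, (C1) or (C2), on the symbol and on $f$. We use the test function from her Proposition 4.2. She converts the resulting confinement bound into a lower bound on exit probabilities, and that conversion is where (C1) or (C2) is needed. We simply multiply the confinement bounds.

*Proof.* Fix $0<a<c/2$. Let $t_n=2^{-n}$, let $B_n$ be the closed ball with centre $x$ and radius $af(t_n)$, and let
$$
E_n=\{X_s\in B_n\text{ for all }s\in[t_{n+1},t_n]\}.
$$
Choose $u\in C_c^\infty$ with $0\le u\le1$, with $u=1$ on a neighbourhood of $B_n$, and with $u(w)=0$ for $|w-x|\ge(c-a)f(t_n)$. For $z\in B_n$,
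$$
Au(z)=\int\big(u(z+y)-1\big)\,\nu(z,dy)\le-\Gamma(t_n).
$$
Put $T=t_n\wedge\inf\{s\ge t_{n+1}:X_s\notin B_n\}$. By optional stopping,
$$
1\ge u(X_{t_{n+1}})=\mathbb E\Big[u(X_T)-\int_{t_{n+1}}^TAu(X_s)\,ds\;\Big|\;\mathcal F_{t_{n+1}}\Big]\ge\big(1+t_{n+1}\Gamma(t_n)\big)\,\mathbb P(E_n\mid\mathcal F_{t_{n+1}}).
$$
Since $E_m\in\mathcal F_{t_{n+1}}$ for $m>n$, successive conditioning gives, for every $N$,
$$
\mathbb P\Big(\bigcap_{n\ge N}E_n\Big)\le\prod_{n\ge N}\big(1+t_{n+1}\Gamma(t_n)\big)^{-1}.
$$
The function $\Gamma$ is finite and non-increasing, so $\sum_{n\ge1}t_n\Gamma(t_n)\ge\int_0^1\Gamma(t)\,dt=\infty$. Hence the product is zero.

Almost surely, therefore, infinitely many $E_n$ fail. Each failure gives an $s\in[t_{n+1},t_n]$ with $|X_s-x|>af(t_n)\ge af(s)$. Let $a\uparrow c/2$ along a sequence. ∎
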